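\documentclass{llncs}
\usepackage{amsmath,amssymb}

\spnewtheorem{thm}[theorem]{Theorem}{\bfseries}{\itshape}
\spnewtheorem{cor}[theorem]{Corollary}{\bfseries}{\itshape}
\spnewtheorem{lem}[theorem]{Lemma}{\bfseries}{\itshape}
\spnewtheorem{propn}[theorem]{Proposition}{\bfseries}{\itshape}
\spnewtheorem{defn}[theorem]{Definition}{\bfseries}{\upshape}
\spnewtheorem{rem}[theorem]{Remark}{\bfseries}{\upshape}
\spnewtheorem{expl}[theorem]{Example}{\bfseries}{\upshape}
\spnewtheorem{assn}[theorem]{Assumption}{\bfseries}{\upshape}

\newcommand{\M}{\heartsuit}
\newcommand{\Mon}{\mathcal{M}}
\newcommand{\step}{\rightsquigarrow}
\newcommand{\op}{\mathsf{f}}
\newcommand{\Lfin}{\Lambda_{\mathrm{fin}}}

\begin{document}

\title{The Exact Scope of Bisimulations\\ For Coalgebraic Modal Logics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
  Gor{\'\i}n and Schr{\"o}der proved that $\Lambda$-bisimilarity
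  captures behavioural equivalence of $T$-coalgebras whenever $\Lambda$
  is a separating set of monotone predicate liftings. We determine how
  far this method reaches. We show that i) some choice of monotone
  predicate liftings yields a sound and complete notion of bisimilarity
  if and only if $T$ satisfies an \emph{antichain condition} at the
  carriers of its simple coalgebras; imposed at all sets, the condition
  characterizes the functors that have a normal lax extension, and is
  decidable for finitely presented functors; ii) no characterization by
  preservation of limits exists, since two finitary functors may
  (weakly) preserve exactly the same limits although only one of them
  has a normal lax extension; and iii) there need not be a most
  permissive choice, since the monotone neighbourhood functor has no
  greatest normal lax extension.
\end{abstract}

\section{Introduction}

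Two states of coalgebras for a set functor $T$ are behaviourally
equivalent if coalgebra morphisms send them to the same state. One
prefers to certify this by a bisimulation, which can be checked one
transition at a time and may be much smaller than the equivalence
itself. Gor{\'\i}n and Schr{\"o}der~\cite{GS} obtain such certificates
from modal logic. Every set $\Lambda$ of monotone predicate liftings
for $T$ induces a notion of \emph{$\Lambda$-bisimulation}, and their
main theorem states that $\Lambda$-bisimilarity is sound and complete
for behavioural equivalence if $\Lambda$ is separating.

This leaves two questions: which functors have a suitable $\Lambda$,
and is there a best one? Up to matters of size, a separating $\Lambda$
exists iff $T$ has a \emph{normal lax extension}~\cite{MV,PointFree}.
The strongest existence results are due to Goncharov, Hofmann, Nora,
Schr{\"o}der and Wild~\cite{STACS}. They show that it is necessary for
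$T$ to preserve \emph{1/4-iso pullbacks}, i.e.\ pullbacks with a
bijective projection. It is sufficient that $T$ preserves inverse
images, or that it preserves 1/4-iso pullbacks and weakly preserves
pullbacks of surjections. None of these implications is reversible, and
they point out that a characterization by properties of the functor is
missing. On the second question, they show that a greatest normal lax
extension exists if $T$ preserves inverse images~\cite{LICS}.

Here, we supply the missing characterization. Turn a set $X$ into a
lattice $X^\flat$ by adding a least and a greatest element. The order of
$X^\flat$ generates a preorder on $T(X^\flat)$, and our \emph{antichain
condition} at $X$ requires that $TX$ is an antichain in this preorder.
The results are as follows.
\begin{itemize}
\item There is a $\Lambda$ for which $\Lambda$-bisimilarity is sound and
  complete iff the antichain condition holds at the carrier of every
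  simple coalgebra. In that case an explicit $\Lambda$ works
  (Theorem~\ref{thm:main}). No assumption is made on the size of $T$.
\item $T$ has a normal lax extension iff the antichain condition holds
  at all sets. For finitely presented functors, this is decidable
  (Corollaries~\ref{cor:global} and~\ref{cor:dec}).
\item The gap between the conditions of~\cite{STACS} cannot be closed by
  preservation or weak preservation of limits of any shape
  (Theorem~\ref{thm:limits}).
\item Monotone neighbourhood frames carry two sound and complete notions
  of $\Lambda$-bisimulation that no sound lax extension subsumes. Thus a
  functor with normal lax extensions need not have a greatest one
  (Theorem~\ref{thm:nogreatest}).
\end{itemize}

\paragraph{Related Work:} The existence proofs in~\cite{STACS} analyse
composites of Barr liftings of arbitrary sequences of relations. Our
criterion builds on this approach and shows that one relation per set
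suffices, namely the order of $X^\flat$. The preorder that we use is the
one underlying the \emph{posetification} of a set functor, studied by
Balan, Kurz and Velebil~\cite{BKV}. Describing predicate liftings by
subsets of $T$ applied to a set of truth values is an idea of
Schr{\"o}der~\cite{Sch}. The functor $F$ of Section~\ref{sec:limits} is
in the spirit of the example in~\cite{STACS} that preserves 1/4-iso
pullbacks and has no normal lax extension. Our result covers all limits
at once.

In~\cite{LICS} it is shown that lax extensions are essentially the
relation liftings whose simulations compose and include morphisms and
their converses, and that normality is essentially necessary for
soundness. Proposition~\ref{prop:sound} is a version of the latter fact,
and its `if' part adapts the quotient argument of~\cite{GS}. If closure
under composition is given up, then preservation of 1/4-iso pullbacks
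suffices for a sound and complete notion of bisimulation~\cite{LICS}.
Schoen~\cite{Schoen} shows that the usual monotone bisimulations come
from the \emph{least} lax extension of the monotone neighbourhood
functor. Section~\ref{sec:greatest} concerns the other end of this
order.

\section{Preliminaries}

We compose relations in diagrammatic order, written $R;S$, and identify
maps with their graphs. We write $S^{-1}$ for the converse of $S$,
$S[A]$ for the image of $A$ under $S$, and $\Delta_X$ for equality on
$X$. Images, preimages and inclusions of families of sets are taken
componentwise.

\begin{assn}\label{ass:inj}
  As in~\cite{GS}, the set functor $T$ preserves injective maps. This
  can be arranged by modifying $T$ at the empty set. For $X\subseteq Y$
  we regard $TX$ as a subset of $TY$.
\end{assn}

\noindent A \emph{coalgebra} $(X,\xi)$ is a map $\xi:X\to TX$, and a
\emph{morphism} $f:(X,\xi)\to(Y,\zeta)$ is a map with
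$\zeta\circ f=Tf\circ\xi$. States $x,y$ are \emph{behaviourally
equivalent} if $f(x)=g(y)$ for morphisms $f,g$ with a common codomain.
A coalgebra is \emph{simple} if every morphism out of it is injective.
We use two standard facts~\cite{Gumm}: colimits of coalgebras exist and
are formed as for sets, and every coalgebra has a simple quotient. In
particular, two behaviourally equivalent states of one coalgebra are
identified by a single morphism (take a coequalizer). Morphisms preserve
the image of $\xi(x)$ in $T1$. Hence there is a simple coalgebra with
two states whenever $|T1|\ge2$.

A \emph{predicate lifting} $\M$ of arity $I$ specifies, for each
$t\in TX$ and each family $A=(A_i)_{i\in I}$ of subsets of $X$, whether
$t\models\M A$. It is subject to \emph{naturality}: for $f:X\to Y$,
\[
  Tf(t)\models\M B\iff t\models\M f^{-1}[B].
\]
It is \emph{monotone} if $t\models\M A$ and $A\subseteq A'$ imply
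$t\models\M A'$.

\begin{defn}
  A \emph{signature} is a class $\Lambda$ of monotone predicate
  liftings. It is \emph{finitary} if it is a set and all arities are
  finite, which is the setting of~\cite{GS}. It \emph{separates} $TX$ if
  any two distinct elements of $TX$ disagree on some $\M A$ with
  $\M\in\Lambda$. It is \emph{separating} if this holds for all $X$.
\end{defn}

\begin{defn}
  A \emph{lax extension} $L$ of $T$ assigns to each relation
  $S\subseteq X\times Y$ a relation $LS\subseteq TX\times TY$ such that
  \begin{enumerate}
  \item[(L1)] $R\subseteq S$ implies $LR\subseteq LS$,
  \item[(L2)] $LR;LS\subseteq L(R;S)$,
  \item[(L3)] $Tf\subseteq Lf$ and $(Tf)^{-1}\subseteq L(f^{-1})$ for
    all maps $f$.
  \end{enumerate}
  It is \emph{normal at $X$} if $L\Delta_X=\Delta_{TX}$, and
  \emph{normal} if it is normal at all sets. Lax extensions are ordered
  by pointwise inclusion. An \emph{$L$-simulation} from $(X,\xi)$ to
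  $(Y,\zeta)$ is a relation $S$ such that $xSy$ implies
  $\xi(x)\mathrel{LS}\zeta(y)$.
\end{defn}

\noindent We call $L$-similarity \emph{sound} if states related by an
$L$-simulation are always behaviourally equivalent, and \emph{complete}
if the converse holds.

\begin{defn}[$\Lambda$-Bisimulation~\cite{GS}]
  Given a signature $\Lambda$, put $s\mathrel{L_\Lambda S}t$ iff for all
  $\M\in\Lambda$ and all families $A$, $B$,
  \[
    s\models\M A\implies t\models\M S[A]
    \qquad\text{and}\qquad
    t\models\M B\implies s\models\M S^{-1}[B].
  \]
  A \emph{$\Lambda$-bisimulation} is a relation $S$ between coalgebras
  $(X,\xi)$ and $(Y,\zeta)$ such that $xSy$ implies
  $\xi(x)\mathrel{L_\Lambda S}\zeta(y)$.
\end{defn}

\noindent The following facts are well known (cf.~\cite{GS,MV}).

\begin{lem}\label{lem:basic}
  Let $L$ be a lax extension and $\Lambda$ a signature.
  \begin{enumerate}
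  \item\label{it:transport} If $s\mathrel{LS}t$ and
    $(f\times g)[S]\subseteq S'$, then $Tf(s)\mathrel{LS'}Tg(t)$.
    Conversely, if $Tf(s)\mathrel{LS'}Tg(t)$ and
    $(f\times g)^{-1}[S']\subseteq S$, then $s\mathrel{LS}t$.
  \item\label{it:smaller} If $L$ is normal at $X$ and $|Y|\le|X|$, then
    $L$ is normal at $Y$.
  \item\label{it:complete} $L$-simulations are closed under composition
    and include all morphisms and their converses. Hence $L$-similarity
    is complete.
  \item\label{it:lambda} $L_\Lambda$ is a lax extension that commutes
    with converse. It is normal at $X$ iff $\Lambda$ separates $TX$.
  \end{enumerate}
\end{lem}
\begin{proof}
  For (\ref{it:transport}), apply (L1)--(L3) to
  $(f\times g)[S]=f^{-1};S;g$ and $(f\times g)^{-1}[S']=f;S';g^{-1}$.
  For (\ref{it:smaller}), apply (\ref{it:transport}) to an injection
  $f=g:Y\to X$. Claim (\ref{it:complete}) follows from (L2) and (L3),
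  since $f(x)=g(y)$ means that $f;g^{-1}$ relates $x$ to $y$. In
  (\ref{it:lambda}), (L1) is monotonicity, (L2) follows from
  $(R;S)[A]=S[R[A]]$, and (L3) follows from naturality and
  $A\subseteq f^{-1}[f[A]]$. The rest holds by definition. \qed
\end{proof}

\section{Separation by antichains}

For a set $X$, let $X^\flat=X+\{\bot,\top\}$ be ordered by making $\bot$
least, $\top$ greatest, and the elements of $X$ pairwise incomparable.
This is a complete lattice, whose joins and meets we write as $\sqcup$
and $\sqcap$.

\begin{defn}[Antichain condition]
  For $p,p'\in T(X^\flat)$, write $p\step p'$ if there are a set $W$, a
  \emph{witness} $w\in TW$, and maps $f,g:W\to X^\flat$ with $f\le g$
  pointwise, $Tf(w)=p$ and $Tg(w)=p'$. Let $\preceq$ be the transitive
  closure of the reflexive relation $\step$. We say that $T$ satisfies
  the \emph{antichain condition at $X$} if
  \[
    s\preceq t\implies s=t\qquad\text{for all }s,t\in TX.
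  \]
\end{defn}

\noindent Since $\langle f,g\rangle$ factors through the set
${\le}\subseteq X^\flat\times X^\flat$, we can always take $W={\le}$,
with $f,g$ the projections $\pi_1,\pi_2$. Thus $\step$ is the Barr
lifting of $\le$. We first show that no lax extension can avoid the
preorder $\preceq$.

\begin{lem}\label{lem:nec}
  Let $L$ be a lax extension and $s,t\in TX$. If $s\preceq t$, then
  $s\mathrel{L\Delta_X}t$.
\end{lem}
\begin{proof}
  Let $w,f,g$ witness $p\step p'$. We have $w\mathrel{L\Delta_W}w$ and
  $(f\times g)[\Delta_W]\subseteq{\le}$, so $p\mathrel{L(\le)}p'$ by
  Lemma~\ref{lem:basic}(\ref{it:transport}). The relation $L(\le)$ is
  transitive by (L2), so $s\mathrel{L(\le)}t$. Since $\le$ restricts to
  $\Delta_X$ on $X$, the second half of
  Lemma~\ref{lem:basic}(\ref{it:transport}) gives
  $s\mathrel{L\Delta_X}t$. \qed
\end{proof}

\noindent In the other direction, $\preceq$ provides monotone predicate
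liftings. A family $A=(A_x)_{x\in X}$ of subsets of a set $Y$ determines
a map
\[
  c_A:Y\to X^\flat,\qquad c_A(y)=\bigsqcup\{x\in X\mid y\in A_x\}.
\]

\begin{lem}\label{lem:lift}
  If $U\subseteq T(X^\flat)$ is upwards closed under $\step$, then
  \[
    t\models\M_U A\iff Tc_A(t)\in U
  \]
  defines a monotone predicate lifting $\M_U$ of arity $X$.
\end{lem}
\begin{proof}
  Naturality follows from $c_{f^{-1}[A]}=c_A\circ f$. If
  $A\subseteq A'$, then $c_A\le c_{A'}$, so $t$ witnesses
  $Tc_A(t)\step Tc_{A'}(t)$. \qed
\end{proof}

\begin{defn}
  For $s\in TX$, put ${\uparrow}s=\{p\in T(X^\flat)\mid s\preceq p\}$.
  The \emph{canonical signatures} are
  \[
    \Lambda_X=\{\M_{{\uparrow}s}\mid s\in TX\},\qquad
    \Lfin=\bigcup_{n<\omega}\Lambda_n,\qquad
    \Lambda_\infty=\bigcup_{X}\Lambda_X.
  \]
  We call $T$ \emph{finitely distinguishing at $X$} if for all distinct
  $s,t\in TX$ there is a map $f$ from $X$ to a finite set such that
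  $Tf(s)\neq Tf(t)$.
\end{defn}

\noindent The last notion comes from~\cite{Sch}. A finitary functor is
finitely distinguishing at every $X\neq\emptyset$, since $s$ and $t$ lie
in $TX_0$ for a finite retract $X_0$ of $X$. At $\emptyset$ the
condition is trivial.

\begin{thm}\label{thm:local}
  For every set $X$, the following are equivalent.
  \begin{enumerate}
  \item\label{l:anti} $T$ satisfies the antichain condition at $X$.
  \item\label{l:can} $\Lambda_X$ separates $TX$.
  \item\label{l:some} Some signature separates $TX$.
  \item\label{l:lax} Some lax extension of $T$ is normal at $X$.
  \end{enumerate}
  Moreover, some finitary signature separates $TX$ iff $\Lfin$ does, iff
  these conditions hold and $T$ is finitely distinguishing at $X$.
\end{thm}
\begin{proof}
  Assume (\ref{l:anti}), and let $A=(\{x\})_{x\in X}$. Then $c_A$ is the
  inclusion $X\subseteq X^\flat$. For $s,t\in TX$ we thus have
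  $t\models\M_{{\uparrow}s}A$ iff $s\preceq t$ iff $s=t$, which proves
  (\ref{l:can}). The implication
  (\ref{l:can})$\Rightarrow$(\ref{l:some}) is trivial,
  (\ref{l:some})$\Rightarrow$(\ref{l:lax}) is
  Lemma~\ref{lem:basic}(\ref{it:lambda}), and
  (\ref{l:lax})$\Rightarrow$(\ref{l:anti}) is Lemma~\ref{lem:nec}.

  Now let a finitary signature separate $TX$, so that (\ref{l:some})
  holds. Distinct $s,t\in TX$ disagree on some $\M A$, where $\M$ has
  finite arity $I$. The family $A$ is a preimage under the map
  $f:X\to\mathcal{P}I$ given by $f(x)=\{i\mid x\in A_i\}$. Hence
  $Tf(s)\neq Tf(t)$ by naturality.

  Finally, assume (\ref{l:anti})--(\ref{l:lax}), and let
  $Tf(s)\neq Tf(t)$ for some $f:X\to n$, w.l.o.g.\ surjective. By
  Lemma~\ref{lem:basic}(\ref{it:smaller}), condition (\ref{l:lax}) holds
  at $n$, so $\Lambda_n$ separates $Tn$. By naturality, $\Lambda_n$
  distinguishes $s$ from $t$. \qed
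\end{proof}

\noindent In particular, the antichain condition passes from a set to
all smaller sets. Since the canonical signatures do not depend on any
choices, we obtain the following.

\begin{cor}\label{cor:global}
  $T$ has a normal lax extension iff it has a separating signature, iff
  it satisfies the antichain condition at all sets. It has a separating
  finitary signature iff, in addition, it is finitely distinguishing at
  all sets.
\end{cor}

\begin{expl}
  The two sufficient conditions of~\cite{STACS} now have short proofs.
  \begin{enumerate}
  \item Let $T$ preserve inverse images, hence also binary
    intersections, and let $w\in T(\le)$ witness $p\step p'$. If
    $p\in T(X\cup\{\top\})$, then $w\in T(\pi_1^{-1}[X\cup\{\top\}])$,
    and so $p'\in T(X\cup\{\top\})$. Dually, $p'\in T(X\cup\{\bot\})$
    implies $p\in T(X\cup\{\bot\})$. A chain of steps that starts and
    ends in $TX$ therefore stays in $TX$. Its witnesses lie in
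    $T(\pi_1^{-1}[X]\cap\pi_2^{-1}[X])=T\Delta_X$, so the chain is
    constant.
  \item Let $T$ preserve 1/4-iso pullbacks and weakly preserve pullbacks
    of surjections. As $\pi_1,\pi_2$ are surjective, two consecutive
    witnesses lift to an element of $T\{(a,b,c)\mid a\le b\le c\}$. So
    $\step$ is transitive. Let $w\in T(\le)$ witness $s\step t$, where
    $s,t\in TX$. Let $e_1$ be the quotient map on $\le$ that identifies
    each $(x,\top)$ with $(x,x)$, for $x\in X$, and let $e$ also
    identify each $(\bot,x)$ with $(x,x)$. Write $x$ for the class of
    $(x,x)$. Then $\pi_1=m\circ e_1$, where each $x\in X$ is its own
    unique preimage under $m$. The pullback of $m$ along
    $X\subseteq X^\flat$ is 1/4-iso, so $Te_1(w)=s$, and hence
    $Te(w)=s$. Symmetrically, $Te(w)=t$.
  \end{enumerate}
\end{expl}

\noindent A \emph{finite presentation} consists of finitely many
operation symbols of finite arity and finitely many equations
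$\sigma(x_1,\dots,x_n)=\tau(y_1,\dots,y_m)$, where the $x_i,y_j$ are
variables. The presented functor maps a non-empty set $X$ to the set of
terms $\sigma(x_1,\dots,x_n)$ over $X$, modulo the equivalence generated
by the instances of the equations.

\begin{cor}\label{cor:dec}
  Let $T$ have a finite presentation with arities at most $k\ge1$. Then
  $T$ has a normal lax extension, equivalently a separating finitary
  signature, iff it satisfies the antichain condition at a set with $2k$
  elements. This is decidable from the presentation.
\end{cor}
\begin{proof}
  Suppose that $s\preceq t$ for distinct $s,t\in TX$, w.l.o.g.\ with
  $|X|\ge2k$. Choose $X_0\subseteq X$ of size $2k$ with $s,t\in TX_0$. A
  retraction $X\to X_0$ extends to a monotone map
  $r:X^\flat\to X_0^\flat$. The map $Tr$ preserves $\step$ and fixes $s$
  and $t$, so the condition fails at $X_0$. Now apply
  Corollary~\ref{cor:global}. The condition at $X_0$ is a reachability
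  problem in the finite, computable graph $(T(X_0^\flat),\step)$. \qed
\end{proof}

\section{Bisimulations for which functors}

Separation at all sets is more than soundness requires. The sets that
matter are the carriers of simple coalgebras.

\begin{propn}\label{prop:sound}
  For a lax extension $L$, $L$-similarity is sound iff $L$ is normal at
  the carrier of every simple coalgebra.
\end{propn}
\begin{proof}
  \emph{`If':} Let $S$ be an $L$-simulation from $C$ to $D$. Let
  $(Z,\zeta)$ be a simple quotient of $C+D$, with induced morphisms
  $h_1:C\to Z$ and $h_2:D\to Z$. Then $R=h_1^{-1};S;h_2$ is an
  $L$-simulation on $Z$. Let $e:Z\to Z'$ be the quotient by the
  equivalence generated by $R$. If $zRz'$, then
  $Te(\zeta(z))\mathrel{L\Delta_{Z'}}Te(\zeta(z'))$ by
  Lemma~\ref{lem:basic}(\ref{it:transport}). These two elements are
  equal by Lemma~\ref{lem:basic}(\ref{it:smaller}). So $Te\circ\zeta$
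  factors through $e$, which makes $e$ a morphism. By simplicity, $e$ is
  injective. Hence $R\subseteq\Delta_Z$, i.e.\ $xSy$ implies
  $h_1(x)=h_2(y)$.

  \emph{`Only if':} Let $(Z,\zeta)$ be simple and
  $s\mathrel{L\Delta_Z}t$. Extend $\zeta$ to a coalgebra on $Z+\{a,b\}$
  by $a\mapsto s$ and $b\mapsto t$. By
  Lemma~\ref{lem:basic}(\ref{it:transport}), $\Delta_Z\cup\{(a,b)\}$ is
  an $L$-simulation. By soundness, some morphism $h$ identifies $a$ and
  $b$. Its restriction $h_0$ to $Z$ then satisfies $Th_0(s)=Th_0(t)$.
  Since $h_0$ is a morphism out of a simple coalgebra, it is injective,
  and so $s=t$. \qed
\end{proof}

\noindent We arrive at the exact form of the soundness and completeness
theorem of~\cite{GS}.

\begin{thm}\label{thm:main}
  For every set functor $T$, the following are equivalent.
  \begin{enumerate}
  \item\label{m:anti} $T$ satisfies the antichain condition at the
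    carrier of every simple coalgebra.
  \item\label{m:can} $\Lambda_\infty$-bisimilarity is sound and complete
    for behavioural equivalence.
  \item\label{m:some} $\Lambda$-bisimilarity is sound and complete for
    some signature $\Lambda$.
  \item\label{m:lax} $L$-similarity is sound and complete for some lax
    extension $L$.
  \end{enumerate}
  A finitary signature as in (\ref{m:some}) exists iff, in addition, $T$
  is finitely distinguishing at the carrier of every simple coalgebra.
  In that case $\Lfin$ is such a signature.
\end{thm}
\begin{proof}
  Completeness always holds, by Lemma~\ref{lem:basic}. By
  Proposition~\ref{prop:sound} and
  Lemma~\ref{lem:basic}(\ref{it:lambda}), $\Lambda$-bisimilarity is
  sound iff $\Lambda$ separates $TZ$ for the carrier $Z$ of every simple
  coalgebra. Applying Theorem~\ref{thm:local} at each such $Z$ gives
  (\ref{m:anti})$\Rightarrow$(\ref{m:can}) and the claims on finitary
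  signatures. The implications
  (\ref{m:can})$\Rightarrow$(\ref{m:some})$\Rightarrow$(\ref{m:lax}) are
  immediate. Finally, (\ref{m:lax})$\Rightarrow$(\ref{m:anti}) follows
  from Proposition~\ref{prop:sound} and Lemma~\ref{lem:nec}. \qed
\end{proof}

\section{Limits do not tell}\label{sec:limits}

One may still hope to replace the antichain condition by preservation of
a well-chosen class of limits. We show that this is impossible. For a
small diagram $D$ of sets with limit cone $(\pi_j:P\to D_j)_j$, let
$\gamma_T:TP\to\lim TD$ be the comparison map. The functor $T$
\emph{preserves} the limit if $\gamma_T$ is bijective, and \emph{weakly
preserves} it if $\gamma_T$ is surjective.

The plan is to construct a functor that violates the antichain
condition, but inherits limit preservation from three functors that
satisfy it.

\begin{defn}
  Let $F$ be presented by two operations $\op_1,\op_2$ of arity five and
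  the following equations, where $i,j\in\{1,2\}$:
  \begin{align}
    \op_i(x,x;a,b,c)&=\op_j(x,x;a',b',c'),\label{eq:diag}\\
    \op_i(x,y;x,y,c)&=\op_i(x,y;x,y,c'),\label{eq:special}\\
    \op_1(x,y;a,a,c)&=\op_2(x,y;c,c,a).\label{eq:link}
  \end{align}
  Write $s_i(x,y)$ for the element represented by $\op_i(x,y;x,y,c)$.
  The subfunctor $F_i\subseteq F$ consists of the elements represented
  by an $\op_i$-term, together with all $s_1(x,y)$ and $s_2(x,y)$. The
  quotient $\eta:F\to F'$ identifies each $s_1(x,y)$ with $s_2(x,y)$.
\end{defn}

\noindent These functors map $\emptyset$ to $\emptyset$, so they satisfy
Assumption~\ref{ass:inj}. The equations preserve the pair of the first
two arguments, which we call the \emph{base}. There is just one element
with base $(x,x)$. If $x\neq y$, then no term with base $(x,y)$ matches
both (\ref{eq:special}) and (\ref{eq:link}). The elements of $FX$ with
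this base are therefore of two kinds.
\begin{itemize}
\item There are two \emph{special} elements $s_1(x,y)\neq s_2(x,y)$. The
  representatives of $s_i(x,y)$ are exactly the terms
  $\op_i(x,y;x,y,c)$.
\item Every other element is \emph{ordinary}. It is represented by a
  single term, or by the two sides of one instance of (\ref{eq:link}).
  So its representatives have the same set of arguments, which we call
  its \emph{support}.
\end{itemize}
The same description applies to $F'$, with the two special elements
merged. As $\eta$ identifies nothing else, we have
\begin{equation}\label{eq:cover}
  FX=F_1X\cup F_2X\qquad\text{and}\qquad
  \eta^{-1}[\eta[F_iX]]=F_iX.
\end{equation}

\begin{lem}\label{lem:F}
  $F$ violates the antichain condition at two-element sets, while $F_1$,
  $F_2$ and $F'$ satisfy it at all sets.
\end{lem}
\begin{proof}
  For $x\neq y$, we have in $F(\{x,y\}^\flat)$
  \begin{align*}
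    s_1(x,y)=\op_1(x,y;x,y,\bot)&\step\op_1(x,y;\top,\top,\bot)\\
    &=\op_2(x,y;\bot,\bot,\top)\step\op_2(x,y;x,y,\top)=s_2(x,y).
  \end{align*}

  Now let $K\in\{F_1,F_2,F'\}$, and let $p_0\step\dots\step p_n$ in
  $K(X^\flat)$ with $p_0,p_n\in KX$. Choosing a term for the witness of
  $p_k\step p_{k+1}$, we obtain representatives $\op_i(\bar u)$ of $p_k$
  and $\op_i(\bar v)$ of $p_{k+1}$ with $\bar u\le\bar v$ componentwise.
  So the bases increase along the chain. As the first and the last lie
  in $X^2$, all $p_k$ have the same base $(x,y)\in X^2$. If $x=y$, then
  $p_0=p_n$. Assume $x\neq y$.

  Suppose that $p_0$ is ordinary. We show by induction that each $p_k$
  is ordinary, that its support does not contain $\bot$, and that either
  $p_k=p_0$ or its support contains $\top$. This is clear for $k=0$. In
  the inductive step, $\bot$ does not occur in $\bar u$, so $\bar v$
  arises from $\bar u$ by replacing some entries with $\top$. If
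  $p_{k+1}$ were special, the third and fourth entries of $\bar v$ would
  be $x,y$. The same would then hold for $\bar u$, making $p_k$ special.
  So $p_{k+1}$ is ordinary. Moreover, $\bot$ does not occur in $\bar v$,
  and either $\top$ occurs in $\bar v$, or $\bar v=\bar u$ and
  $p_{k+1}=p_k$. This completes the induction. The support of $p_n$ is
  contained in $X$, so $p_n=p_0$. If $p_n$ is ordinary, we run the same
  argument backwards, exchanging $\bot$ and $\top$.

  It remains to treat the case where $p_0$ and $p_n$ are both special.
  In $F'$, they are then equal. In $F_1$, a witness for
  $p_k\step p_{k+1}$ is represented by an $\op_1$-term or has the form
  $s_2(\cdot,\cdot)$. In the first case, neither $p_k$ nor $p_{k+1}$ is
  $s_2(x,y)$; in the second case, both are. So $p_0=s_2(x,y)$ iff
  $p_n=s_2(x,y)$, and hence $p_0=p_n$. The argument for $F_2$ is
  symmetric. \qed
\end{proof}

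\begin{lem}\label{lem:inherit}
  Fix a diagram $D$. If $\gamma_{F_1}$, $\gamma_{F_2}$ and $\gamma_{F'}$
  are all surjective, then so is $\gamma_F$. The same holds for
  injectivity.
\end{lem}
\begin{proof}
  \emph{Surjectivity:} Let $(t_j)_j\in\lim FD$. Then
  $(\eta(t_j))_j\in\lim F'D$, so there is $t\in FP$ with
  $\eta(t_j)=F'\pi_j(\eta(t))=\eta(F\pi_j(t))$ for all $j$. Choose $i$
  with $t\in F_iP$. Then $F\pi_j(t)\in F_iD_j$, and so $t_j\in F_iD_j$
  for all $j$ by (\ref{eq:cover}). Thus $(t_j)_j$ lies in $\lim F_iD$,
  and has a preimage in $F_iP\subseteq FP$.

  \emph{Injectivity:} Let $\gamma_F(t)=\gamma_F(t')$. Then
  $\eta(t)=\eta(t')$, since $\gamma_{F'}$ is injective. By
  (\ref{eq:cover}), $t$ and $t'$ lie in the same $F_iP$. So $t=t'$,
  since $\gamma_{F_i}$ is injective. \qed
\end{proof}

\begin{thm}\label{thm:limits}
  There are finitary set functors $G$ and $H$ such that
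  \begin{enumerate}
  \item\label{g:same} $G$ and $H$ preserve the same limits, and weakly
    preserve the same limits;
  \item\label{g:good} $G$ has a separating finitary signature, and hence
    a normal lax extension;
  \item\label{g:bad} no lax extension of $H$ induces a sound notion of
    similarity; in particular, $H$ has no normal lax extension and no
    separating signature.
  \end{enumerate}
\end{thm}
\begin{proof}
  Put $G=2+F_1+F_2+F'$ and $H=G+F$, where $2$ is the constant functor
  with two elements. In a coproduct of functors, $\step$ never leaves a
  summand, and on a constant functor it is equality. So (\ref{g:good})
  follows from Lemma~\ref{lem:F} and Corollary~\ref{cor:global}. Since
  $|H1|\ge2$, there is a simple $H$-coalgebra with two states. So
  (\ref{g:bad}) follows from Lemma~\ref{lem:F} and
  Theorem~\ref{thm:main}.

  For (\ref{g:same}), we show that $\gamma_G$ is injective iff
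  $\gamma_H$ is, and likewise for surjectivity. For the empty diagram,
  both maps are surjective and neither is injective. For a non-empty
  diagram, the comparison map of a coproduct is injective iff those of
  all summands are, so Lemma~\ref{lem:inherit} applies. If the diagram
  is moreover connected, a compatible family lies in a single summand,
  and the same reasoning covers surjectivity. If it has several
  components, neither map is surjective: take the family that is one
  constant of $2$ on one component and the other constant elsewhere.
  \qed
\end{proof}

\noindent Thus no condition that depends only on which limits are
preserved or weakly preserved can characterize the existence of a normal
lax extension, or of a sound notion of $\Lambda$-bisimulation.

\section{No most permissive bisimulation}\label{sec:greatest}

Separating signatures all induce the same bisimilarity, but they need
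not induce the same bisimulations.

\begin{rem}
  For separating $\Lambda$ and $T$ preserving weak pullbacks,
  Gor{\'\i}n and Schr{\"o}der conjectured that every
  $\Lambda$-bisimulation is an Aczel--Mendler bisimulation. This fails
  even for unary operators. Take $TX=X^2$, with the operators `the first
  component is in $A$' and `some component is in $A$', which are
  separating. On the coalgebra $\{0,1\}$ with constant structure
  $(0,1)$, the symmetric relation $S=\{0,1\}^2\setminus\{(1,1)\}$ is a
  $\Lambda$-bisimulation, because $0\in S[A]$ for all $A\neq\emptyset$.
  A non-empty Aczel--Mendler bisimulation would contain $(1,1)$. The
  relation $S$ is a \emph{twisted bisimulation} in the sense
  of~\cite{LICS}, so the negative answer is implicit in that work.
\end{rem}

\noindent Functors that preserve inverse images, such as the one above,
have a greatest normal lax extension~\cite{LICS}. We now show that the
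\emph{monotone neighbourhood functor} $\Mon$ has none. Here $\Mon X$
consists of the upwards closed sets of subsets of $X$, and
$\Mon f(t)=\{B\mid f^{-1}[B]\in t\}$.

We denote elements of $\Mon X$ by positive Boolean terms. The variable
$x\in X$ stands for $\{A\mid x\in A\}$, the connectives $\land,\lor$ for
intersection and union, and the constants $0,1$ for $\emptyset$ and
$\mathcal{P}X$. Then $\Mon f$ acts by substitution. For instance,
$\Mon\{a,b\}$ consists of $0$, $a\land b$, $a$, $b$, $a\lor b$ and $1$,
which have $0,1,2,2,3$ and $4$ members, respectively.

Let $Q=\{a,b\}^\flat$; note that in terms over $Q$, the symbols $\bot$
and $\top$ are variables. For $p\in\Mon Q$, define
$p^+,p^-\in\Mon\{a,b\}$ by
\[
  p^+=\{E\subseteq\{a,b\}\mid E\cup\{\top\}\in p\},\qquad
  p^-=\{E\subseteq\{a,b\}\mid E\cup\{\bot\}\in p\}.
\]
So $p^+$ arises by substituting $1$ for $\top$ and $0$ for $\bot$, and
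$p^-$ by the opposite substitution. We call $(p^+,p^-)$ the \emph{type}
of $p$, and put $h(p)=|p^+|-|p^-|$.

\begin{defn}
  Define subsets of $\Mon Q$ by
  \begin{align*}
    U_\land&=\{p\mid h(p)>0,\text{ or $p$ has type $(a,a)$ or
      $(a\lor b,a\lor b)$}\},\\
    U_\lor&=U_\land\cup\{p\mid\text{$p$ has type $(a,b)$ or $(b,a)$}\}.
  \end{align*}
  For $\sigma\in\{\land,\lor\}$, put
  $\Lambda_\sigma=\{\M_{U_\sigma},\mathsf{e}\}$, where $\mathsf{e}$ is
  the nullary predicate lifting with $t\models\mathsf{e}$ iff
  $\emptyset\in t$.
\end{defn}

\begin{lem}\label{lem:sig}
  $\Lambda_\land$ and $\Lambda_\lor$ are separating finitary signatures.
\end{lem}
\begin{proof}
  Let $f\le g$ be maps into $Q$, and let $E\subseteq\{a,b\}$. Since
  $E\cup\{\top\}$ is upwards closed in $Q$, its preimage under $f$ is
  contained in its preimage under $g$. For the downwards closed set
  $E\cup\{\bot\}$, the reverse inclusion holds. Hence $p\step q$ implies
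  $p^+\subseteq q^+$ and $p^-\supseteq q^-$. Thus $h(p)\le h(q)$, with
  equality only if $p$ and $q$ have the same type. Since $h\ge0$ on
  $U_\sigma$, it follows that $U_\sigma$ is upwards closed, and
  Lemma~\ref{lem:lift} applies.

  For separation, let $t\in\Mon X$ and $A\subseteq X$, and put
  $p=\Mon c_{(A,X\setminus A)}(t)$. Then $p\in\Mon\{a,b\}$, so $p$ has
  type $(p,p)$. Therefore $t\models\M_{U_\sigma}(A,X\setminus A)$ iff
  $p\in\{a,a\lor b\}$, iff $A\in t$ and $\emptyset\notin t$. This
  determines $t$ unless $t\models\mathsf{e}$, in which case $t=1$. \qed
\end{proof}

\noindent Now fix $X=\{x,y\}$, $Y=\{x',y',m,n\}$, and
\[
  R=\{(x,x'),(y,y'),(x,m),(y,m)\},\qquad
  u=(x'\land n)\lor(y'\land m)\in\Mon Y.
\]

\begin{lem}\label{lem:key}
  For $\sigma\in\{\land,\lor\}$, we have
  $(x\mathbin{\sigma}y)\mathrel{L_{\Lambda_\sigma}R}u$.
\end{lem}
\begin{proof}
  Neither element satisfies $\mathsf{e}$, so it remains to treat
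  $\M_{U_\sigma}$. For $k,l\in Q$, put
  \[
    u_{kl}=(k\land\bot)\lor(l\land(k\sqcup l)),\qquad
    v_{kl}=(k\land\top)\lor(l\land(k\sqcap l)),
  \]
  where $k\sqcup l$ and $k\sqcap l$ are evaluated in $Q$. We claim that
  \begin{equation}\label{eq:claim}
    k\mathbin{\sigma}l\in U_\sigma\iff u_{kl}\in U_\sigma
    \iff v_{kl}\in U_\sigma.
  \end{equation}
  If $k=l$, all three terms equal $k$. Otherwise the types are as
  follows, where $z\in\{a,b\}$.
  \[
  \renewcommand{\arraystretch}{1.15}
  \begin{array}{c@{\quad}|@{\quad}c@{\qquad}c@{\qquad}c@{\qquad}c}
    k,l & k\land l & k\lor l & u_{kl} & v_{kl}\\ \hline
    \bot,z & (0,z) & (z,1) & (z,1) & (0,z)\\
    z,\bot & (0,z) & (z,1) & (0,z) & (z,1)\\
    z,\top & (z,0) & (1,z) & (1,z) & (z,0)\\
    \top,z & (z,0) & (1,z) & (z,0) & (1,z)\\
    \bot,\top & (0,0) & (1,1) & (1,1) & (0,0)\\
    \top,\bot & (0,0) & (1,1) & (0,0) & (1,1)\\
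    a,b & (a\land b,a\land b) & (a\lor b,a\lor b) & (b,a) & (a,b)\\
    b,a & (a\land b,a\land b) & (a\lor b,a\lor b) & (a,b) & (b,a)
  \end{array}
  \]
  In the first two rows, $h=-2$ throughout, and in the next two, $h=2$
  throughout. The types in rows five and six belong to neither
  $U_\land$ nor $U_\lor$. In the last two rows,
  $k\land l,u_{kl},v_{kl}\notin U_\land$ and
  $k\lor l,u_{kl},v_{kl}\in U_\lor$. This proves (\ref{eq:claim}).

  Let $A$ be a pair of subsets of $X$ with
  $x\mathbin{\sigma}y\models\M_{U_\sigma}A$. Put $k=c_A(x)$ and
  $l=c_A(y)$, so that $k\mathbin{\sigma}l\in U_\sigma$. The map
  $c_{R[A]}$ sends $x',y',m,n$ to $k,l,k\sqcup l,\bot$, respectively.
  Hence $\Mon c_{R[A]}(u)=u_{kl}$, which lies in $U_\sigma$ by
  (\ref{eq:claim}). That is, $u\models\M_{U_\sigma}R[A]$.

  Conversely, let $B$ be a pair of subsets of $Y$ with
  $u\models\M_{U_\sigma}B$. The map $c_{R^{-1}[B]}$ sends $x$ to
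  $k=c_B(x')\sqcup c_B(m)$ and $y$ to $l=c_B(y')\sqcup c_B(m)$. So $c_B$
  lies below the map that sends $x',y',m,n$ to $k,l,k\sqcap l,\top$, and
  hence $\Mon c_B(u)\step v_{kl}$. As $U_\sigma$ is upwards closed,
  $v_{kl}\in U_\sigma$. By (\ref{eq:claim}),
  $k\mathbin{\sigma}l\in U_\sigma$, i.e.\
  $x\mathbin{\sigma}y\models\M_{U_\sigma}R^{-1}[B]$. \qed
\end{proof}

\begin{thm}\label{thm:nogreatest}
  On monotone neighbourhood frames, $\Lambda_\land$-bisimilarity and
  $\Lambda_\lor$-bisimilarity are both sound and complete. If $L$ is a
  lax extension of $\Mon$ such that all $\Lambda_\land$-bisimulations
  and all $\Lambda_\lor$-bisimulations are $L$-simulations, then
  $L$-similarity is unsound. In particular, $\Mon$ has no greatest
  normal lax extension, and no greatest one among those that commute
  with converse.
\end{thm}
\begin{proof}
  By Lemmas~\ref{lem:sig} and~\ref{lem:basic}, $L_{\Lambda_\land}$ and
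  $L_{\Lambda_\lor}$ are normal lax extensions that commute with
  converse. With Proposition~\ref{prop:sound}, this gives the first
  claim.

  Let $L$ be as in the statement. Equip $X$ with the constant coalgebra
  structure $x\mathbin{\sigma}y$, and $Y$ with the constant structure
  $u$. By Lemma~\ref{lem:key}, $R$ and $R^{-1}$ are
  $\Lambda_\sigma$-bisimulations, hence $L$-simulations. Therefore
  \[
    (x\land y)\mathrel{LR}u
    \qquad\text{and}\qquad
    u\mathrel{L(R^{-1})}(x\lor y).
  \]
  The permutation of $Y$ that exchanges $x'$ with $y'$ and $m$ with $n$
  fixes $u$. The permutation of $X$ that exchanges $x$ with $y$ fixes
  $x\lor y$. Together they carry $R^{-1}$ to
  \[
    R'=\{(x',x),(y',y),(n,x),(n,y)\}.
  \]
  So $u\mathrel{LR'}(x\lor y)$ by
  Lemma~\ref{lem:basic}(\ref{it:transport}). But $R;R'=\Delta_X$, so
  (L2) yields
  \[
    (x\land y)\mathrel{L\Delta_X}(x\lor y).
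  \]
  Thus $L$ is not normal at the two-element set $X$. Since
  $|\Mon1|=3$, this set carries a simple coalgebra, and $L$-similarity
  is unsound by Proposition~\ref{prop:sound}. The last claim follows
  because the argument applies to every lax extension that contains both
  $L_{\Lambda_\land}$ and $L_{\Lambda_\lor}$. \qed
\end{proof}

\section{Conclusions}

The antichain condition determines exactly when monotone modalities, or
lax extensions, provide a sound and complete notion of bisimulation. It
comes with canonical modalities, and it makes the existence of a normal
lax extension decidable for finitely presented functors. Preservation of
limits cannot replace it. Even where it holds, there may be no most
permissive notion of bisimulation, as monotone neighbourhood frames
show. We have not characterized the functors that have a greatest normal
lax extension, and we leave this open, together with the classification
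of the maximal normal lax extensions of $\Mon$.

\end{document}
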